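# The KdV approximation of the Gross–Pitaevskii equation up to the almost optimal time scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known error bounds for the KdV approximation of the one-dimensional Gross–Pitaevskii equation grow exponentially in the slow time, and give validity for $|t|\lesssim\varepsilon^{-3}\log(1/\varepsilon)$. We prove almost linear growth, and hence validity for $|t|\le\varepsilon^{-5+\gamma}$ for every $\gamma>0$. The data need only be bounded in a sufficiently high Sobolev space. The main tool is an almost linear bound in time for the KdV flow linearized at an arbitrary Sobolev solution.

## 1. Introduction

Let $\Psi$ solve $i\Psi_t+\Psi_{\rm xx}=\Psi(|\Psi|^2-1)$ on the line. Following Béthuel, Gravejat, Saut and Smets [1], write
$$x=\varepsilon({\rm x}+\sqrt2\,t),\qquad \tau=\frac{\varepsilon^3t}{2\sqrt2},\qquad \Psi=\Big(1-\frac{\varepsilon^2}6N(\tau,x)\Big)^{1/2}\exp\Big(\frac{i\varepsilon}{6\sqrt2}\Theta(\tau,x)\Big).$$
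The left- and right-going waves are $U=\frac12(N+\Theta_x)$ and $V=\frac12(N-\Theta_x)$. Let $\mathcal U,\mathcal N,\mathcal W$ solve the KdV equation $f_\tau+f_{xxx}+ff_x=0$ with the initial values $U^0,N^0,\Theta^0_x$ respectively.

### Previous results

The main theorem of [1] states that if
$$\|N^0\|_{H^3}+\varepsilon\|\partial_x^4N^0\|_{L^2}+\|\Theta_x^0\|_{H^3}\le K_0\tag{1.1}$$
and $\varepsilon$ is small, then
$$\|N-\mathcal N\|_{L^2}+\|\Theta_x-\mathcal W\|_{L^2}\le K(\varepsilon+\|V^0\|_{H^3})e^{K|\tau|}.$$

With $s+2$ more derivatives, the sequel [2] bounds the same error in $H^s$ by $K(\varepsilon^2+\|V^0\|_{H^s})e^{K|\tau|}$. It also proves $\|U-\mathcal U\|_{H^s}\le K\varepsilon^2e^{K|\tau|}$, provided $N^0$ and $\Theta^0_x$ are bounded in the norm $\|f\|_{\mathcal M}=\sup_{a,b}|\int_a^bf|$.

Other justifications on the KdV time scale are due to Chiron and Rousset [3], Chiron [4], and Schneider and Thorin [5]. Wegner [6] treats the corresponding hierarchies. To my knowledge, no previous result for general data goes beyond $|\tau|\lesssim\log(1/\varepsilon)$.

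### New results

Write $\langle\tau\rangle=1+|\tau|$ and define the shift
$$\phi(\tau,x)=\frac{\varepsilon^2}{24}\int_{x-8\tau/\varepsilon^2}^xV^0 .$$

**Theorem 1.** For each integer $s\ge0$ and each $\gamma\in(0,1)$ there is an integer $M$ with the following property. For every $K_0$ there are $\varepsilon_0,K>0$ such that, if $\varepsilon\le\varepsilon_0$ and $\|N^0\|_{H^M}+\|\Theta_x^0\|_{H^M}\le K_0$, then for all $\tau\in\mathbb R$:

(a) $\|U(\tau)-\mathcal U(\tau,\cdot+\phi(\tau,\cdot))\|_{H^s}\le K\varepsilon^2\langle\tau\rangle^{1+\gamma}$;

(b) $\|U-\mathcal U\|_{H^s}\le K\varepsilon^2\langle\tau\rangle^{1+\gamma}+K\min\{\varepsilon|\tau|^{1/2}\|V^0\|_{L^2},\ \varepsilon^2\|V^0\|_{\mathcal M}\}$;

(c) $\|N-\mathcal N\|_{H^s}+\|\Theta_x-\mathcal W\|_{H^s}\le K(\varepsilon^2+\|V^0\|_{H^M})\langle\tau\rangle^{1+\gamma}$.

The reflection ${\rm x}\to-{\rm x}$ replaces $U(\tau,x)$ by $V(\tau,8\tau/\varepsilon^2-x)$. So by (b), both waves follow KdV for $|\tau|\le\varepsilon^{-2+2\gamma}$, that is, for $|t|\lesssim\varepsilon^{-5+2\gamma}$. Neither smallness of one wave nor an $\mathcal M$-bound is needed.

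Estimate (c) is optimal up to $\gamma$. For the dark soliton computed in [1, §1], one has $\|V^0\|_{H^M}=O(\varepsilon^2)$, $\mathcal N=3\operatorname{sech}^2\frac{x-\tau}2$ and $N=3\operatorname{sech}^2\frac{x-c\tau}2$, where $c=1+\varepsilon^2/8+O(\varepsilon^4)$. Thus $\|N-\mathcal N\|_{L^2}\asymp\min(1,\varepsilon^2|\tau|)$.

Theorem 1 uses more derivatives than [2], and I do not know whether $\gamma=0$ is possible. The exponential can also be removed under exactly the hypothesis of [1].

**Theorem 2.** There is an absolute constant $p$ such that, under (1.1) and for $\varepsilon\le\varepsilon_0(K_0)$,
$$\|N-\mathcal N\|_{L^2}+\|\Theta_x-\mathcal W\|_{L^2}\le K(K_0)\,(\varepsilon+\|V^0\|_{H^3})\langle\tau\rangle^p\qquad(\tau\in\mathbb R).$$

Both theorems rest on a result about KdV alone. The substitution $q=-f/6$ turns KdV into $q_t=K_3(q):=-q'''+6qq'$. Its linearization and the adjoint equation are
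$$w_t+w'''=6(qw)',\tag{1.2}$$
$$\vartheta_t+\vartheta'''=6q\vartheta'.\tag{1.3}$$

**Theorem 3.** For each integer $s\ge0$ there is $c_s$ with the following property. Let $m\ge s+3$ be an integer, and let $q$ be a real Schwartz solution of KdV with $\|q(0)\|_{H^m}\le R$. Then the bounded solution of (1.3) with $\vartheta'(0)\in C_c^\infty$ satisfies
$$\|\vartheta(t)-\vartheta(0)\|_{H^s}\le C(s,m,R)\,\langle t\rangle^{1+c_s/m}\,\|\vartheta'(0)\|_{H^m}.$$

### Method

The proof of Theorem 3 starts from the expansion in squared eigenfunctions, which goes back to Sachs [7]. Sobolev norms give no pointwise control of scattering data, so we integrate at distance about $1/|t|$ from the spectrum. There the integrand can be exponentially large. The new step is to switch, energy by energy, between two forms of the integrand, and to bound the cost of switching.

Theorem 1 then follows from a normal form of Kodama's type [8]. It turns the $O(\varepsilon^2)$ residual into a symmetry of KdV, which the linearized flow does not amplify.

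### Standard facts

Let $S_t$ be the flow of $q_t=K_3(q)$, and let $m\geq 0$ be an integer. We use the following facts [9, 10].

- $S_t$ and (1.2) preserve the Schwartz class, and $\sup_t\|S_tf\|_{H^m}\le C(\|f\|_{H^m})\|f\|_{H^m}$.
- The map $f\mapsto S_\cdot f$ is $C^1$ from $H^m$ to $C([-T,T];H^m)$.
- $K_5(q)=q^{(5)}-10qq'''-20q'q''+30q^2q'$ is a symmetry: $dS_t(f)K_5(f)=K_5(S_tf)$.
- If $\vartheta$ solves (1.3), then $\vartheta'$ and $-\vartheta'''+4q\vartheta'+2q'\vartheta$ solve (1.2).

From [1, Theorem 1 and Proposition 2] we use global existence with persistence of regularity, and the following bounds under (1.1):
$$\sup_\tau\|(U,V)\|_{H^3}\le C,\qquad \sup_\tau\|V\|_{H^2}\le C(\varepsilon+\|V^0\|_{H^3}).\tag{1.4}$$

## 2. Proof of Theorem 3

Let $T$ be large in terms of $s,m,R$, let $|t|\le T$, and put
$$\Lambda=T^{1/m},\qquad \eta=\frac1{T\Lambda^2}.$$
Constants $C$ may depend on $s,m,R$, but **exponents $c$ depend only on $s$**. We may assume $C\log T\le\Lambda$ and $\|q\|_\infty\le\Lambda$. The goal is the bound $T\Lambda^c$. We write $D(E,r)$ for the complex disc with centre $E$ and radius $r$.

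### 2.1. Jost solutions

KdV is the compatibility condition of
$$\psi''=(q-z)\psi,\qquad \psi_t=(2q+4z)\psi'-q'\psi.\tag{2.1}$$
Write $\vec\psi=(\psi,\psi')^\top$ and $[\psi,f]=\psi f'-\psi'f$. Suppose $\psi$ solves (2.1) at $z$ and $f$ solves it at $\zeta$. Direct computation shows that $\psi^2$ solves (1.3), and that
$$\partial_x[\psi,f]=(z-\zeta)\psi f,\qquad \partial_t[\psi,f]=(z-\zeta)\big(4\psi'f'+(4z+4\zeta-2q)\psi f\big).\tag{2.2}$$

Let $z=k^2=E+i\delta$ with $\operatorname{Im}k>0$. The Jost solutions $\psi_\pm\sim e^{\pm i(kx+4k^3t)}$ (as $x\to\pm\infty$) solve (2.1), and $W=[\psi_+,\psi_-]$ is independent of $(t,x)$. For $\delta>0$ set
$$J_\pm=\pm\operatorname{Im}(\bar\psi_\pm\psi_\pm')=\delta\Big|\int_x^{\pm\infty}|\psi_\pm|^2\Big|.$$
As a function of $x$, $J_+$ decreases from $\infty$ to $0$, and $J_-$ increases from $0$ to $\infty$. We have
$$\partial_xJ_\pm=\mp\delta|\psi_\pm|^2,\qquad \partial_tJ_\pm=\mp\delta\big(4|\psi_\pm'|^2+(8E-2q)|\psi_\pm|^2\big),\qquad 4J_+J_-\le|W|^2.\tag{2.3}$$
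The inequality follows by taking the imaginary part of $W/(\psi_+\psi_-)$.

For the rest of this subsection let $|E|\le2\Lambda^2$ and $0<\delta\le10$. Rescaling the ODE gives, on any interval $I$ of length $1/\Lambda$,
$$\sup_I\big(|\psi|^2+\Lambda^{-2}|\psi'|^2\big)\le C\Lambda\int_I|\psi|^2.\tag{2.4}$$
So the average $\bar J$ of $J_\pm$ over $[x,x+1/\Lambda]$ satisfies $|\bar J_t|\le C\Lambda^2|\bar J_x|$. With $d=C_0T\Lambda^2$ and $C_0$ large, it follows that
$$J_\pm(t,x\pm d)\le J_\pm(t',x)\qquad(|t|,|t'|\le T).\tag{2.5}$$

Fix $P=(t,x)$ and $P_0=(0,y)$. Let $\ell\psi$ be one of $\psi$, $\psi'$, $\psi+\psi'$. Define
$$\Phi_\pm=\frac{\ell\psi_\pm(P)\,\psi_\mp(P_0)}W,\qquad g=\frac{\ell\psi_+(P)\,\ell\psi_-(P)}W,\qquad g_0=\frac{\psi_+(P_0)\psi_-(P_0)}W,\qquad \Sigma=\Phi_+-\Phi_-.$$
These functions are holomorphic off $[-\Lambda,\infty)$ and commute with complex conjugation. They satisfy
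$$\Phi_+\Phi_-=gg_0,\qquad \Phi_+^2+\Phi_-^2=\Sigma^2+2gg_0.\tag{2.6}$$

Let $\mathsf T(z)$ be the transfer matrix of (2.1) from $P_0$ to $P$. It is entire, real on $\mathbb R$, and has determinant $1$. Thus $\ell\psi(P)=\mathbf c(z)\cdot\vec\psi(P_0)$ for a real entire vector $\mathbf c$, and $\Sigma=-\mathbf c_2$. In particular, **$\Sigma$ is entire** and $|\Sigma|\le2\|\mathsf T\|$.

For any real linear form $\ell$,
$$\operatorname{Im}g=\big(|\ell\psi_-|^2J_++|\ell\psi_+|^2J_-\big)(P)\big/|W|^2.\tag{2.7}$$
This is immediate for $\ell\psi=\psi$, and the general case follows by an $SL_2(\mathbb R)$ change of basis. So $g$ and $g_0$ are Herglotz functions.

Write $a\approx b$ if $a/b$ lies between $(\Lambda/\delta)^{-c}$ and $(\Lambda/\delta)^c$. By (2.4), $|\vec\psi_\pm|^2\le C\Lambda^3J_\pm/\delta$. Also $J_\pm\le|\ell\psi_\pm||\vec\psi_\pm|$ and $|W|\le|\vec\psi_+||\vec\psi_-|$. Put $L(z)=\log\big(J_+(P)/J_+(P_0)\big)$. These inequalities and (2.3) give
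$$|\ell\psi_\pm|^2\approx|\vec\psi_\pm|^2\approx J_\pm,\qquad J_+J_-\approx|W|^2,\qquad |g|\approx|g_0|\approx1,\qquad |\Phi_\pm|^2\approx e^{\pm L}.\tag{2.8}$$

The Herglotz representation reads $g(z)=\operatorname{Re}g(i)+\int\big(z+\frac{1+z^2}{\lambda-z}\big)d\sigma(\lambda)$. Here $\sigma$ is a positive measure on $[-\Lambda,\infty]$ of mass $\operatorname{Im}g(i)$, and $|g(i)|\le\Lambda^c$. Hence, for $g$ and likewise for $g_0$,
$$\int_{-\Lambda^2}^{\Lambda^2}|g(E+i\delta)|\,dE\le\Lambda^c\quad(\eta\le\delta\le1),\qquad |g|+\frac{\operatorname{Im}g}\delta\le\Lambda^c\quad(E=-\Lambda^2).\tag{2.9}$$
Finally, the Schwarz–Pick lemma gives, for $z,\zeta$ in the upper half-plane,
$$|g(\zeta)/g(z)|\le|\zeta-\bar z|^2/(\operatorname{Im}\zeta\,\operatorname{Im}z),\tag{2.10}$$
and the same for $g_0$.

### 2.2. Transfer matrices

**Lemma 4.** Let $z=E+i\delta$ with $|E|\le\Lambda^2$ and $0<\delta\le1$. Let $\kappa=|\vec\psi_+|^2/J_+$, evaluated at $z$.

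(a) For $\zeta\in D(E,10\delta)$, $\ \|\mathsf T(\zeta)\|\le\sqrt{\kappa(P)\kappa(P_0)}\,\exp\big(CT\Lambda\delta+C|L(z)|\big)$.

(b) For one choice of sign, $|\Phi_\pm(\zeta)|\le(\Lambda/|\operatorname{Im}\zeta|)^ce^{CT\Lambda\delta}$ throughout $D(E,10\delta)$.

*Proof.* Write $\psi=\psi_+(z)$, $J=J_+(z)$ and $\mu=\psi'/\psi$. Let $f$ solve (2.1) at $\zeta$. Put $\alpha_1=[\psi,f]$, $\alpha_2=[\bar\psi,f]$ and $\alpha=|\alpha_1|+|\alpha_2|$. Then $2iJ\vec f=\alpha_2\vec\psi-\alpha_1\overline{\vec\psi}$, so
$$\alpha\le2|\vec\psi||\vec f|,\qquad |\vec f|\le\frac{|\vec\psi|\,\alpha}{2J},\qquad \delta|\psi f|\le\tfrac12|\partial_x\log J|\,\alpha\le C\Lambda\alpha.\tag{2.11}$$
The last step uses (2.4).

The level set of $J$ through $P$ is a smooth curve $x=X(t')$ with $\dot X=-(4|\mu|^2+8E-2q)$. By (2.5), $|X(t)-X(0)|\le d$. Integrating $\dot X$ between $0$ and $t$ gives $\int|\mu|^2\le CT\Lambda^2$, hence $\int|\mu|\le CT\Lambda$. Along the curve, (2.2) gives
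$$\dot\alpha_1=4(z-\zeta)\big(\mu\,\psi(f'-\bar\mu f)+(\zeta-\bar z)\psi f\big),\qquad |\psi(f'-\bar\mu f)|=|\alpha_2|.$$
The formula for $\dot\alpha_2$ is the same with $\psi,\mu,z$ conjugated. So $|\dot\alpha|\le C\delta(|\mu|+\Lambda)\alpha$.

Let $Y=X(0)$. On the segment from $P_0$ to $(0,Y)$ we have $|\partial_x\alpha|\le C|\partial_x\log J|\,\alpha$, and $\log J$ has total variation $|L(z)|$ there. Gronwall's inequality and (2.11) prove (a).

For (b), apply (a) with $(0,Y)$ in place of $P_0$, and note that $\|\mathsf T^{-1}\|=\|\mathsf T\|$. By (2.8), $J_+(P;\zeta)$ and $J_+(0,Y;\zeta)$ agree up to a factor of the asserted size when $\operatorname{Im}\zeta>0$. By monotonicity of $J_+$, such a factor bounds $e^{L(\zeta)}$ if $y\le Y$, and $e^{-L(\zeta)}$ if $y\ge Y$. Now use (2.8). ∎

### 2.3. High energies

**Lemma 5.** Let $k=\xi+i\nu$ with $\xi\ge\Lambda$ and $\frac12\xi^{-2m}\le\nu\le1$.

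(a) $\psi_\pm'/\psi_\pm=\pm ik+O(1)$. Consequently $\nu\le-\partial_x\log J_+\le3\nu$ and $|\partial_t\log J_+|\le C\nu\xi^2$.

(b) If $w$ is supported in $[n-1,n+1]$, then
$$\Big|\int w(y)\psi_\pm(0,y)^2dy\Big|\le C\big(\xi^{-m}+\xi^{-m-1}\nu^{-1/2}\big)\|w\|_{H^m}|\psi_\pm(0,n)|^2.$$

*Proof.* By symmetry it suffices to treat $\psi=\psi_+$. Put $\mu=\psi'/\psi$. Define $\sigma_1=q$ and $\sigma_{j+1}=-\sigma_j'-\sum_{l=1}^{j-1}\sigma_l\sigma_{j-l}$, so that $\|\sigma_j\|_{H^{m+1-j}}\le C$ for $j\le m$. Set
$$\mu_*=ik+\sum_{j=1}^m(2ik)^{-j}\sigma_j,\qquad r=\mu_*'+\mu_*^2-q+z,\qquad \psi_*=\exp\int\mu_*.$$
Then $\|r\|_{L^2}\le C\xi^{-m}$.

The logarithmic derivative of $|\psi_*|^2\operatorname{Im}\mu_*$ is $(\operatorname{Im}r-2\xi\nu)/\operatorname{Im}\mu_*$. Its integral over an interval of length $a$ is at most $C\xi^{-m-1}\sqrt a-\nu a\le C$. Thus $|\psi_*(x')|\le C|\psi_*(x)|$ for $x'\ge x$.

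The difference $\beta=\mu-\mu_*$ satisfies $(\beta\psi\psi_*)'=-r\psi\psi_*$. Integrate over $(x,\infty)$ and use $\int_x^\infty|\psi|^2=|\psi|^2\operatorname{Im}\mu/(2\xi\nu)$. This gives
$$|\beta|\le C\xi^{-m}\nu^{-1/2}(1+|\beta|/\xi)^{1/2}.$$
Hence $|\beta|\le C\xi^{-m}\nu^{-1/2}\le C$. Together with (2.3), this proves (a).

Next, $2ik\beta=-\beta'-r-\beta(\mu+\mu_*-2ik)$. So $\int_n^y\beta=O(\xi^{-m-1}\nu^{-1/2})$ for $|y-n|\le1$, and
$$\frac{\psi(0,y)^2}{\psi(0,n)^2}=e^{2ik(y-n)}\sum_{j=0}^{m-1}k^{-j}a_j(y)+O\big(\xi^{-m}+\xi^{-m-1}\nu^{-1/2}\big).$$
Here $a_j$ is a polynomial in $\int_n^y\sigma_1,\dots,\int_n^y\sigma_j$, and is bounded in $H^{m-j}(n-1,n+1)$. Integrating the $j$-th term by parts $m-j$ times proves (b). ∎

Since $m\ge3$, Lemma 5 applies on the segment $E=\Lambda^2$, $\eta\le\delta\le1$, and gives $|g|+|g_0|\le\Lambda^c$ there. At $z=\Lambda^2+i\eta$ it gives $\kappa\le C\Lambda$, and also $|L|\le C$ if $|x-y|\le d$. By Lemma 4(a),
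$$|\Sigma|\le\Lambda^c\ \text{ on }D(\Lambda^2,10\eta)\quad\text{if }|x-y|\le d.\tag{2.12}$$

### 2.4. A dichotomy

We use the following elementary fact.

**(M)** If $F$ is holomorphic on $D(E,\rho)$ with $E$ real, and $|F|\le(\rho/|\operatorname{Im}\zeta|)^n$, then $|F|\le C_n$ on $D(E,\rho/2)$.

To see this, apply the maximum principle to $((\zeta-E)^2-\rho'^2)^nF$ on $D(E,\rho')$ and let $\rho'\uparrow\rho$.

**Lemma 6.** Let $|E|\le\Lambda^2$ and $b_E=|gg_0(E+i\eta)|^{1/2}$. For at least one sign, called a *type* of $E$,
$$|\Phi_\pm(\zeta)|\le\Lambda^6\,b_E\,\eta/|\operatorname{Im}\zeta|\qquad\text{on }D(E,3\eta).$$

*Proof.* Put $r=\Lambda\eta=1/(T\Lambda)$, $I=(E-4r,E+4r)$ and $b=b_E$. By (2.8), $T^{-C}\le b\le T^C$.

*Removing the singular part.* By (2.7), the matrix $\mathsf M=(\vec\psi_+\vec\psi_-^\top+\vec\psi_-\vec\psi_+^\top)(P_0)/(2W)$ is a matrix Herglotz function. Let $\Omega\ge0$ be its measure, and let $\mathbf e=(1,0)^\top$. Then
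$$g=\mathbf c^\top\mathsf M\mathbf c,\qquad g_0=\mathbf e^\top\mathsf M\mathbf e,\qquad \Phi_\pm=\mathbf c^\top\mathsf M\mathbf e\pm\Sigma/2.$$
Define
$$G(\zeta)=\int_I\frac{\mathbf c(\lambda)^\top d\Omega(\lambda)\,\mathbf e}{\lambda-\zeta},\qquad A_\pm=\Phi_\pm-G.$$
Since $\mathbf c$ is entire, $A_\pm$ extend holomorphically to $D(E,4r)$.

The measures of $g$ and $g_0$ are $\mathbf c^\top d\Omega\,\mathbf c$ and $\mathbf e^\top d\Omega\,\mathbf e$. Their masses on $I$ are at most $17r^2/\eta$ times $|g(E+i\eta)|$ and $|g_0(E+i\eta)|$ respectively. Cauchy–Schwarz gives $|G|\le C\Lambda^2b\eta/|\operatorname{Im}\zeta|$. By (2.6) and (2.10), $\min|\Phi_\pm|$ obeys the same bound on $D(E,4r)$. Hence
$$|G|+\min(|A_+|,|A_-|)\le\Lambda^3b\eta/|\operatorname{Im}\zeta|\quad\text{on }D(E,4r).\tag{2.13}$$
It now suffices to bound one of $|A_\pm|$ by $\Lambda^5b$ on $D(E,3\eta)$.

*Polynomial approximation.* Apply Lemma 4(b) with $\delta=r$, and then (M). One of the two functions, say $A_+$, is bounded by $T^C$ on $D(E,2r)$. Since $r/\eta=T^{1/m}$, it has a Taylor polynomial $\pi$ of degree at most $C$ with $|A_+-\pi|\le b$ on $D(E,5\eta)$.

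Choose $\rho\in[4\eta,5\eta]$ so that the circle $|\zeta-E|=\rho$ is at distance at least $\eta/C$ from the zeros of $\pi$. Factoring $\pi$ shows that $\sup_{D(E,5\eta)}|\pi|\le C\min_{|\zeta-E|=\rho}|\pi|$. If this minimum is at most $2\Lambda^4b$, we are done.

Otherwise $|A_+|>\Lambda^4b$ on the circle. By (2.13), $|A_-|\le\Lambda^4b$ on the part of the circle where $|\operatorname{Im}\zeta|\ge\eta/\Lambda$. In particular both $|\Phi_\pm(E+i\rho)|\le T^C$, so $|L(E+i\rho)|\le C\log T$ by (2.8). Lemma 4(a) then gives $|\Sigma|\le T^C$ on the whole circle, and so $|A_-|=|A_+-\Sigma|\le T^C$ there.

The arcs where $|\operatorname{Im}\zeta|<\eta/\Lambda$ have angle $O(1/\Lambda)$. Poisson's inequality for $\log|A_-|$ therefore gives
$$\log\frac{|A_-|}{\Lambda^4b}\le\frac{C\log T}\Lambda\le1\quad\text{on }D(E,3\eta).\qquad∎$$

### 2.5. Low energies

Let $\Gamma_0$ be the polygonal path $-\Lambda^2\to-\Lambda^2+i\eta\to\Lambda^2+i\eta$. For $0\le j\le s$ put
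$$\mathcal K(x,y)=\operatorname{Im}\int_{\Gamma_0}z^j\Phi_+^2\,dz.$$

**Lemma 7.** The kernel $1_{x\ge y-d}|\mathcal K(x,y)|$ has $L^2$ operator norm at most $T\Lambda^c$.

*Proof.* We use Schur's test.

*The region $x\ge y+d$.* By (2.4), (2.5) and (2.7),
$$\int_{-\infty}^{x-d}|\Phi_+|^2dy\le\frac{\operatorname{Im}g}\delta,\qquad \int_{y+d}^\infty|\Phi_+|^2dx\le C\Lambda^2\frac{\operatorname{Im}g_0}\delta.$$
Integrating over $\Gamma_0$ and using (2.9) gives the bound $\Lambda^c/\eta$, as required.

*The region $|x-y|\le d$.* Put $\mathfrak m=\min(|\Phi_+|^2,|\Phi_-|^2)$. Choose $Y$ with $|\ell\psi_+(P)|^2J_-(0,Y)=|\ell\psi_-(P)|^2J_+(0,Y)$. Bound $\mathfrak m$ by $|\Phi_+|^2$ for $y<Y$ and by $|\Phi_-|^2$ for $y>Y$. Since $4J_+J_-\le|W|^2$, this gives the first of the estimates
$$\int\mathfrak m\,dy\le\frac{|g|}\delta,\qquad \int\mathfrak m\,dx\le C\Lambda^2\frac{|g_0|}\delta.\tag{2.14}$$
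The second is proved in the same way, using (2.4) to replace $\ell\psi$ by $\psi$.

Let $\mathcal R=[-\Lambda^2,\Lambda^2]+i[\eta,1]$. By (2.14) and (2.9), it suffices to prove
$$|\mathcal K|\le\Lambda^c\Big(1+\int_{-\Lambda^2}^{\Lambda^2}\mathfrak m(E+i\eta)\,dE+T\iint_{\mathcal R}\mathfrak m\,dE\,d\delta\Big).\tag{2.15}$$
Call a quantity *acceptable* if it obeys this bound.

Divide the horizontal part of $\Gamma_0$ into pieces with lengths in $[\eta/2,\eta]$ and left endpoints $E_l+i\eta$. Give each piece a type of $E_l$, and give the vertical piece the type of the first one. By Lemma 6, (2.6) and (2.10),
$$|\Phi_\pm|^2\le\Lambda^c\,\mathfrak m\quad\text{on horizontal pieces of type }\pm.\tag{2.16}$$
If the vertical piece has type $\pm$, then $|\Phi_\pm|^2+|gg_0|\le\Lambda^c$ on it, by Lemma 6, (M) and (2.9).

On the pieces of type $-$, substitute $\Phi_+^2=\Sigma^2+2gg_0-\Phi_-^2$. The remaining integrals of $\Phi_\pm^2$ are acceptable. Two terms are left.

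*The term $\Sigma^2$.* The function $z^j\Sigma^2$ has an entire primitive that is real on $\mathbb R$. Its contribution to $\mathcal K$ is therefore bounded by the integrals of $|z^j\Sigma^2|$ over segments $[E,E+i\eta]$, where either $E=\Lambda^2$ or the type changes at $E=E_l$. The first case is covered by (2.12).

At a change of type, both bounds of Lemma 6 hold on $D(E_l,2\eta)$, up to a constant. So $|\Sigma|\le\Lambda^cb_{E_l}$ on the segment, by (M). By (2.6) and (2.10), also $\mathfrak m\ge\Lambda^{-c}b_{E_l}^2$ on the piece starting at $E_l+i\eta$. Each segment thus contributes at most $\Lambda^c\int\mathfrak m$ over its own piece, and the sum is acceptable.

*The term $gg_0$.* Let $\chi=|\Phi_+|^2/(|\Phi_+|^2+|\Phi_-|^2)$. Then $\chi|gg_0|\le|\Phi_+|^2$ and $(1-\chi)|gg_0|\le|\Phi_-|^2$. By (2.16), we may replace the indicator function of the pieces of type $-$ by $\chi$, with an acceptable error.

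It remains to bound $\int\chi z^jgg_0\,dz$ over the bottom side of $\mathcal R$. On the other three sides $|gg_0|\le\Lambda^c$, by (2.8), (2.9) and Lemma 5. By Green's formula, it suffices to show that $|gg_0||\nabla\chi|\le T\Lambda^c\mathfrak m$ in $\mathcal R$.

The function $H=\log|\Phi_+/\Phi_-|$ is harmonic in the upper half-plane. By Lemma 4(b), (2.6) and (2.8), one of $\pm H$ is at most $B=C(T\Lambda\delta+\log T)$ on $D(z,\delta/2)$. Harnack's inequality gives $|\nabla H(z)|\le C(B+|H(z)|)/\delta$. Since $|\nabla\chi|\le2e^{-2|H|}|\nabla H|$ and $\mathfrak m=|gg_0|e^{-|H|}$,
$$|gg_0||\nabla\chi|\le C\,\mathfrak m\,B/\delta\le T\Lambda^3\,\mathfrak m.$$
This proves (2.15). ∎

### 2.6. Conclusion

Let $\Gamma_1$ be the curve $z=E+i\eta\Lambda E^{-1/2}$, $E\ge\Lambda^2$, and let $\Gamma=\Gamma_0\cup\Gamma_1$. On $\Gamma_1$ we have $\frac12\le\nu\,T\Lambda\xi^2\le1$, so Lemma 5 applies.

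We may assume $\vartheta$ is real. Use a nonnegative partition of unity to write $w=\vartheta'(0)=\sum_nw_n$, with $\operatorname{supp}w_n\subset[n-1,n+1]$ and $\sum\|w_n\|_{H^m}^2\le C\|w\|_{H^m}^2$. Taking $\ell\psi=\psi$, define
$$\vartheta_n^\pm(t,x)=\frac2\pi\operatorname{Im}\int_\Gamma\Big(\int\Phi_\pm^2\,w_n(y)\,dy\Big)dz.$$
For $z\in\Gamma_1$, $a\le s$ and $\pm(x-n)\ge0$, Lemma 5 gives
$$\Big|\partial_x^a\int\Phi_\pm^2w_n\,dy\Big|\le C\,\xi^{s-2-m}(T\Lambda)^{1/2}e^{-\nu|x-n|}\|w_n\|_{H^m}.\tag{2.17}$$
For the other $x$, the same holds with $e^{3\nu|x-n|}$. Since $|dz|\le C\xi\,d\xi$, the integrals converge locally uniformly, together with $s$ derivatives. So $\vartheta_n^\pm$ is a continuous distributional solution of (1.3), bounded for $\pm(x-n)\ge0$.

We now identify these solutions. The classical Jost asymptotics [11] are
$$\psi_\pm=e^{\pm i(kx+4k^3t)}(1+O(1/k)),\qquad W=-2ik(1+O(1/k))\qquad(|k|\to\infty,\ \operatorname{Im}k\ge0).$$
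We use them only qualitatively. Truncate $\Gamma$ at $|z|=\rho$ and let $\rho\to\infty$.

Using the real primitive of $\Sigma^2$ gives $\operatorname{Im}\int\Sigma^2dz\to0$. For the other integrands, deform the path to the segment from $-\Lambda^2$ to $-\rho$, on which they are real, followed by a circular arc. Since $gg_0\sim-1/(4z)$, we get $\operatorname{Im}\int2gg_0\,dz\to\pi/2$. When $t=0$ and $\pm(x-y)>0$, we get $\operatorname{Im}\int\Phi_\pm^2dz\to0$. All these limits hold boundedly for $y$ in compact sets. By (2.6),
$$\vartheta_n^++\vartheta_n^-=\int w_n,\qquad \vartheta_n^-(0,x)=\int_{-\infty}^xw_n.$$
In particular $\vartheta_n^-$ is bounded. Bounded solutions of (1.3) are unique, as one sees by pairing with Schwartz solutions of (1.2). Hence $\vartheta-\sum_n\vartheta_n^-$ is constant.

In the sum for $\vartheta(t)-\vartheta(0)$, use $\vartheta_n^-$ when $x<n$ and $-\vartheta_n^+$ when $x\ge n$. By the symmetry $(t,x)\to(-t,-x)$, it suffices to bound
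$$\Big\|\sum_n1_{x\ge n}\,|\partial_x^a\vartheta_n^+(t)|\Big\|_{L^2}\qquad(a\le s,\ |t|\le T).$$

By (2.1) and polarization, $\partial_x^a(\psi_+^2)$ is a combination of terms $z^j(\ell\psi_+)^2$ with $j\le s$. The coefficients are real, bounded and independent of $z$. So Lemma 7 bounds the contribution of $\Gamma_0$ by $T\Lambda^c\|w\|_{L^2}$.

By (2.17) and Young's inequality, $\Gamma_1$ contributes at most
$$C(T\Lambda)^{3/2}\int_\Lambda^\infty\xi^{s+1-m}d\xi\ \|w\|_{H^m}\le CT^{1/2}\Lambda^{s+7/2}\|w\|_{H^m}.$$
Here we used $m\ge s+3$. Theorem 3 follows. ∎

## 3. Nonlinear consequences

**Corollary 8.** Given $s$ and $\gamma>0$, there is $m$ with the following property. If $f$, $\tilde f$ and $\theta'$ have $H^m$ norm at most $R$, then
$$\|dS_t(f)w\|_{H^s}\le C\langle t\rangle^{1+\gamma}\|w\|_{H^m},\qquad \|S_tf-S_t\tilde f\|_{H^s}\le C\langle t\rangle^{1+\gamma}\|f-\tilde f\|_{H^m}.\tag{3.1}$$
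If moreover $Y(x)=x+h\theta(x)$ with $0<h\le h_0(R)$, then
$$\big\|\big(S_t(f\circ Y^{-1})\big)\circ Y-S_tf\big\|_{H^s}\le Ch\langle t\rangle^{1+\gamma}.\tag{3.2}$$

The function $\theta$ may be unbounded. This is what removes the $\mathcal M$-hypothesis.

*Proof.* The first bound in (3.1) follows by density from Theorem 3 with $s+1$ in place of $s$, because $\vartheta'$ solves (1.2). Integrating along a segment gives the second.

For (3.2), we may assume by density that $f,\theta'\in C_c^\infty$. Let $q=S_tf$, and let $\vartheta$ solve (1.3) with $\vartheta(0)=\theta$. Since $-\vartheta'''+4q\vartheta'+2q'\vartheta$ solves (1.2),
$$2\big(dS_t(f)(\theta f')-\theta q'\big)=2q'(\vartheta-\theta)-\vartheta'''+4q\vartheta'+dS_t(f)(\theta'''-4f\theta').$$
After increasing $m$, Theorem 3 and (3.1) bound the right side in $H^s$ by $C\langle t\rangle^{1+\gamma}$.

For $0\le\sigma\le h$, put $Y_\sigma=x+\sigma\theta$, $f_\sigma=f\circ Y_\sigma^{-1}$ and $\theta_\sigma=\theta\circ Y_\sigma^{-1}$. Then
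$$\partial_\sigma\big[(S_tf_\sigma)\circ Y_\sigma\big]=\big[\theta_\sigma(S_tf_\sigma)'-dS_t(f_\sigma)(\theta_\sigma f_\sigma')\big]\circ Y_\sigma.$$
Apply the preceding bound to $(f_\sigma,\theta_\sigma)$ and integrate in $\sigma$. ∎

We also use Alekseev's variation of constants formula. If $q\in C_\tau H^3\cap C^1_\tau L^2$ solves $q_\tau=K_3(q)+F$, then differentiating $S_{\tau-\sigma}q(\sigma)$ in $L^2$ gives
$$q(\tau)-S_\tau q(0)=\int_0^\tau dS_{\tau-\sigma}(q(\sigma))F(\sigma)\,d\sigma.\tag{3.3}$$

## 4. Proof of Theorem 2

**Lemma 9.** Let $Z,a\in C_\tau H^3\cap C^1_\tau L^2$ satisfy $Z_\tau+Z'''=(aZ)'+F$, with $\|a\|_{H^3}+\|a_\tau\|_{L^2}\le C$. For $T\ge1$, with suprema over $|\tau|\le T$,
$$\sup\|Z\|_{L^2}^2\lesssim\|Z(0)\|_{L^2}^2+T^2\sup\big(\|Z\|_{H^{-1}}^2+\|F\|_{H^{-1}}^2\big)+\sup\Big|\int_0^\tau\!\!\int FZ\Big|.$$

*Proof.* Let $Y=(1+\partial_x)^{-1}Z$. Then $Y'=Z-Y$, $\|Y\|_{L^2}=\|Z\|_{H^{-1}}$ and $\|Y\|_\infty\le\|Z\|_{L^2}$. We compute
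$$\frac d{d\tau}\int Z^2=\int a'Z^2+2\int FZ,$$
$$\frac d{d\tau}\int aY^2=\int(a_\tau+a''')Y^2-3\int a'Y'^2+2\int aY(1+\partial_x)^{-1}\big((aZ)'+F\big).$$
The terms $\int a'Z^2$ cancel in the combination
$$\frac d{d\tau}\int\Big(Z^2+\frac a3Y^2\Big)=2\int FZ+O\big(\|Z\|_{H^{-1}}(\|Z\|_{L^2}+\|F\|_{H^{-1}})\big).$$
Integrate and apply Young's inequality. ∎

Apply Theorem 3 with $s=0$ and $m=3$, and then Lemma 9 with $Z=\vartheta'$. This gives $\|\vartheta(t)\|_{H^1}\le C\langle t\rangle^{p_0}\|\vartheta(0)\|_{H^4}$, where $p_0=2+c_0/3$. The initial time is arbitrary. By duality and density,
$$\|dS_t(f)F\|_{H^{-4}}\le C(\|f\|_{H^3})\langle t\rangle^{p_0}\|F\|_{H^{-1}}\qquad(F\in L^2).\tag{4.1}$$

Let $\rho=\varepsilon+\|V^0\|_{H^3}$. The equations for $U$ and $V$ in [1, §1], together with (1.4), give
$$U_\tau+U_{xxx}+UU_x=-V_{xxx}+\tfrac13(UV)_x+\tfrac16(V^2)_x+O_{L^2}(\varepsilon^2),\qquad V_\tau+8\varepsilon^{-2}V_x=O_{L^2}(1).$$
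So $q=-U/6$ solves $q_\tau=K_3(q)+F$, with $F=V_{xxx}/6+O_{L^2}(\rho)$ and $\|F\|_{H^{-1}}\le C\rho$.

Let $f$ be $-N^0/6$ or $-\Theta_x^0/6$, and put $Z=q-S_\tau f$. Then $\|Z(0)\|_{L^2}\le\rho$. By (3.3) and (4.1), $\|Z\|_{H^{-4}}\le C\rho T^{p_0+1}$ for $|\tau|\le T$.

Lemma 9 applies with $a=3(q+S_\tau f)$. To bound its last term, we trade $V_x$ for a time derivative, as in [1, 2]:
$$\int V_{xxx}Z=\int V_xZ_{xx}=-\frac{\varepsilon^2}8\Big(\frac d{d\tau}\int VZ_{xx}-\int V_{xx}Z_\tau\Big)+O(\varepsilon^2).$$
Since $Z_\tau$ is bounded in $L^2$, the time integral of this expression is $O(\varepsilon^2T)$. By interpolation, $\mathsf Z=\sup\|Z\|_{L^2}$ satisfies
$$\mathsf Z\le C\rho T+CT\,\mathsf Z^{3/4}(\rho T^{p_0+1})^{1/4}.$$
Hence $\mathsf Z\le C\rho T^{p_0+5}$. Finally $N=U+V$, $\Theta_x=U-V$ and $\|V\|_{L^2}\le C\rho$. This proves Theorem 2 with $p=p_0+5$. ∎

## 5. Uniform bounds of all orders

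From now on $h=\varepsilon^2$, and the hypotheses of Theorem 1 hold. Define the Riemann invariants $u,v$ by
$$|\Psi|=1+\tfrac h2n,\qquad \Theta_x=6b,\qquad n=u+v,\qquad b=v-u.$$
Then $U=-6u-\frac34hn^2$ and $V=-6v-\frac34hn^2$. With $Q=n_{xx}/(1+hn/2)$, the Gross–Pitaevskii equation gives
$$u_\tau=(6u-2v)u_x-Q_x,\qquad v_\tau=-\frac8hv_x+(2u-6v)v_x+Q_x,\tag{5.1}$$
$$\frac h{24}\Theta_\tau=-2v+\frac h4\big(2uv-3u^2-3v^2+2Q\big).\tag{5.2}$$

**Lemma 10.** For each $m$, if $M$ is large enough, then $\sup_\tau\|(u,v)\|_{H^m}\le C(m,K_0)$.

The relevant structure of the invariants was found in [1] for low orders and in [6] for all orders. Here is a direct proof of what we need.

*Proof.* By [1, §3.1 and Lemma 3.2], for each $j\ge0$ there is a local conservation law with density $\operatorname{Re}(\bar\Psi\partial_{\rm x}^{2j+2}\Psi+\cdots)$. The dots are monomials in $\Psi,\bar\Psi$ and their derivatives, with real coefficients, each containing an even number $\le2j$ of derivatives. Density and flux are gauge invariant, so they are differential polynomials in $n$ and $b$.

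The density is even in $b$. In it, a monomial of degree $e$ in $(n,b)$ with $l$ derivatives carries the factor $h^{e+l/2}$. Here $l$ is even, and $l\le2j$ if $e\ge3$.

Remove the terms of degree at most $1$ by subtracting a constant, exact derivatives, and a multiple of the conserved density $|\Psi|^2-1$. For $M$ large, the integral is then finite and conserved. Its quadratic part is conserved by the linearization of (5.1), so it has the form
$$h^2\int P_j(h\xi^2)\big(|\hat b|^2+(1+h\xi^2/2)|\hat n|^2\big)d\xi.$$
The leading term of the density shows that the polynomial $P_j$ has degree exactly $j$. A linear combination therefore gives an invariant $I=\sum_ih^iI_i(u,v)$, symmetric in $u$ and $v$, with quadratic part
$$h^{j+2}\big(\|\partial^jb\|_{L^2}^2+\|\partial^jn\|_{L^2}^2+\tfrac h2\|\partial^{j+1}n\|_{L^2}^2\big).$$

Let $I_i$ be the first nonzero coefficient. We claim that $i=j+2$. For test functions $u,v$, the derivative of $I$ along (5.1) vanishes for all small $h$. Expand it in powers of $h$.

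The leading order says that $I_i$ is invariant under translating $v$ alone. Sending the translation to infinity gives $I_i(u,v)=I_i(u,0)+I_i(0,v)$. The next order, evaluated at $v=0$, then says that $I_i(\cdot,0)$ is a KdV invariant. It is nonzero by symmetry.

Its part of lowest degree $e$ is conserved by $u_\tau=-u_{xxx}$. So its symmetric Fourier symbol, multiplied by $\xi_1^3+\dots+\xi_e^3$, vanishes on $\xi_1+\dots+\xi_e=0$. This forces $e=2$, and the claim follows.

Thus the terms of degree $e\ge3$ in $h^{-j-2}I$ have bounded coefficients, and those with $l=2j$ have coefficients $O(h)$. After integration by parts, the Gagliardo–Nirenberg inequality bounds the integral of each monomial by $C\|(u,v)\|_\infty^{e-2}\|(u,v)\|_{H^{l/2}}^2$. The sup norm is bounded by (1.4). Conservation of $I$ gives
$$\|(u,v)\|_{H^j}^2\le C+C\|(u,v)\|_{H^{j-1}}^2+Ch\|(u,v)\|_{H^j}^2.$$
Induction on $j$, starting from (1.4), finishes the proof. ∎

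## 6. Proof of Theorem 1

For $|\tau|\ge1/h$, estimate (a) follows from the uniform bounds alone. So let $|\tau|\le T$ with $1\le T\le1/h$.

Below, $O(h^i)$ refers to a Sobolev norm of any prescribed order. For the coefficients $\Delta,\alpha,\beta$ and for changes of variable, it refers to the corresponding $W^{m,\infty}$ norm. Only finitely many derivatives are lost, so Lemma 10 justifies these estimates once $M$ is large.

### Step 1: a change of coordinate

Put $y(\tau,x)=x+\frac h{24}\Theta(\tau,x)$. Then $y_x=\omega:=1+hb/4$, and $y_\tau=V/3+O(h)$ is given by (5.2). Let $\Delta=y(\tau,x)-y(0,x)$.

The continuity equation and (5.2) give $V_\tau+\frac8hV_x=\partial_xO(1)$. Therefore
$$\frac d{d\sigma}\int_{x-8(\tau-\sigma)/h}^xV(\sigma,x')\,dx'=-\frac8hV(\sigma,x)+O(1).$$
Integrating in $\sigma$ yields
$$\Delta=\phi+O(hT),\qquad \Delta_x=O(h),\qquad |\Delta|\le C(hT)^{1/2}+ChT\le C.\tag{6.1}$$

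Now regard $u$ and $v$ as functions of $(\tau,y)$. A prime denotes $\partial_y$, and a dot denotes $\partial_\tau$ at fixed $y$. Substitute $\partial_x=\omega\partial_y$ and $\partial_\tau|_x=\partial_\tau|_y+y_\tau\partial_y$ in (5.1). This gives
$$\dot u=K_3(u)-v'''+\frac h4B+O(h^2),\qquad \dot v=-\frac8hv'+(4u-6v)v'+n'''+O(h),\tag{6.2}$$
where
$$B=(6uv-3u^2+v^2-2n'')u'-bn'''+\big((3u+v)n''\big)'-(bn')''.$$

### Step 2: the normal form

We construct $q=u+O(h)$ such that
$$\dot q=K_3(q)-\frac h8K_5(q)+O(h^2).\tag{6.3}$$

Let $F=\frac12u^2-\frac18n''$ and $q_1=u+hF$. By (6.2), $\dot q_1=K_3(q_1)+hH+O(h^2)$, where
$$H=\tfrac14B+\big(u-\tfrac18\partial_y^2\big)\big(K_3(u)-v'''\big)-\tfrac18\big((4u-6v)v'+n'''\big)''+F'''-6(uF)'.$$
The monomials of $H$ fall into three classes.

- Those without $v$ sum to $-\frac18u^{(5)}+\frac54uu'''+\frac52u'u''-\frac{15}4u^2u'=-\frac18K_5(u)$.
- Those containing $v$ but no derivative of $v$ sum to $\frac14\big(vK_3(u)+v^2u'\big)$.
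- The rest are multiples of $v^{(i)}$ or $v^{(i)}u^{(l)}$ with $i\ge1$, of $v'v''=\frac12(v'^2)'$, or of $vv'''=(vv''-\frac12v'^2)'$. Their sum has the form $\sum_if_i(v)'g_i(u)$, where $f_i,g_i$ are differential polynomials and $f_i(0)=0$.

By (6.2), $\partial_\tau f_i(v)=-\frac8hf_i(v)'+O(1)$ and $\dot u=O(1)$. So $q_2=q_1+\frac{h^2}8\sum_if_i(v)g_i(u)$ satisfies
$$\dot q_2=K_3(q_2)-\frac h8K_5(q_2)+\frac h4\big(vK_3(q_2)+v^2q_2'\big)+O(h^2).\tag{6.4}$$

Next set
$$\alpha=-\frac h8\Delta,\qquad \beta=-\frac{h^2}{32}\int_{-\infty}^yv^2,\qquad q=q_2-\alpha K_3(q_2)-\beta q_2'.$$
By (5.2), (6.1) and (6.2),
$$\alpha=O(h),\quad \alpha'=O(h^2),\quad \dot\alpha=\frac h4v+O(h^2),\qquad \beta=O(h^2),\quad \dot\beta=\frac h4v^2+O(h^2).$$
The terms with $\dot\alpha$ and $\dot\beta$ cancel the $v$-terms in (6.4). Since $\alpha'=O(h^2)$, we obtain
$$\dot q=K_3(q_2)-\alpha\,dK_3(q_2)K_3(q_2)-\frac h8K_5(q_2)+O(h^2),$$
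$$K_3(q)=K_3(q_2)-\alpha\,dK_3(q_2)K_3(q_2)+O(h^2).$$
Subtracting proves (6.3).

### Step 3: comparison with KdV

Insert (6.3) in (3.3). Because $K_5$ is a symmetry, its contribution is
$$-\frac h8\int_0^\tau K_5\big(S_{\tau-\sigma}q(\sigma)\big)d\sigma=O(hT).$$
By (3.1), the remainder contributes $O(h^2T^{2+\gamma})$.

Write $\simeq$ for equality up to $O(hT^{1+\gamma})$ in $H^s$. Since $hT\le1$, we have shown $q(\tau)\simeq S_\tau q(0)$.

Return to the variable $x$, and let $y_0=y(0,\cdot)$. We have $q(0)=u^0\circ y_0^{-1}+O(h)$ and $u^0=-U^0/6+O(h)$. Applying (3.1), then (3.2) with $\theta=\Theta^0/24$, then (3.1) again, we get
$$u(\tau)\simeq\big(S_\tau(u^0\circ y_0^{-1})\big)\circ y(\tau)\simeq(S_\tau u^0)\circ X\simeq-\tfrac16\,\mathcal U(\tau)\circ X,\qquad X=y_0^{-1}\circ y(\tau).$$
Moreover $X_x=1+O(h)$. By (6.1),
$$X=x+\Delta+O(h)=x+\phi+O(hT).$$
Since $\mathcal U$ is bounded in $H^{s+1}$ and $U=-6u+O(h)$, this proves (a).

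Part (b) follows from (a), because $\phi_x=O(h)$ and
$$\|\phi\|_\infty\le\min\{\varepsilon|\tau|^{1/2}\|V^0\|_{L^2},\ \varepsilon^2\|V^0\|_{\mathcal M}\}.$$

For (c), apply (a) to the reflected solution. This gives $\|V(\tau)\|_{H^s}\le C\|V^0\|_{H^s}+Ch\langle\tau\rangle^{1+\gamma}$. By (3.1), both $\mathcal N$ and $\mathcal W$ differ from $\mathcal U$ by at most $C\|V^0\|_{H^M}\langle\tau\rangle^{1+\gamma}$ in $H^s$. Combining these bounds with (b), $N=U+V$ and $\Theta_x=U-V$ proves (c). ∎
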